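# A short proof of the Abate–Patrizio theorem on Kähler Finsler manifolds of constant holomorphic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abate and Patrizio proved a Cartan–Hadamard theorem for Kähler Finsler metrics of constant holomorphic curvature $2c\le0$ that satisfy a curvature symmetry. We give a short proof. Differentiating the constant curvature equation twice along the fibres shows that $c\,\partial^2F^2/\partial v^\alpha\partial v^\beta=0$, so the metric is Hermitian when $c\neq0$. This step needs no convexity and only the weak Kähler condition. When $c=0$, the same computation leads to a translation-invariant metric on $\mathbb C^n$.

## 1. The theorem, earlier proofs, and what is new

Manifolds are connected, and Finsler metrics are smooth off the zero section and strongly pseudoconvex. A metric is complete if its distance is complete. Under (iv) below, this is equivalent to geodesic completeness by Hopf–Rinow. The other definitions are recalled in §2.

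**Theorem A** (Abate–Patrizio [AP, Theorems 0.1 and 8.10]). *Let $F$ be a complete complex Finsler metric on a simply connected complex manifold $M$. Assume that*

- *(i) $F$ is Kähler;*
- *(ii) $F$ has constant holomorphic curvature $2c\le0$;*
- *(iii) $R(H,\bar K,\chi,\bar\chi)=R(\chi,\bar K,H,\bar\chi)$ for all horizontal vectors $H,K$;*
- *(iv) the indicatrices of $F$ are strongly convex.*

*Then the following hold for every $p\in M$.*

- *(a) The map $\exp_p\colon T^{1,0}_pM\to M$ is a homeomorphism, and a smooth diffeomorphism outside the origin.*
- *(b) After reparametrization, $\exp_p$ foliates $M$, with centre $p$, by isometric totally geodesic holomorphic embeddings. For $c<0$ they are embeddings of the disc with a multiple of the Poincaré metric, and for $c=0$ of Euclidean $\mathbb C$.*
- *(c) If $2c=-4$, then $F$ is the Kobayashi metric of $M$. If $c=0$, the Kobayashi metric of $M$ vanishes.*

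### Earlier proofs

The proof in [AP] derives a second variation formula and compares it with the real one to find the flag curvature. It then computes four curvature terms and applies Auslander's Finsler version of the Cartan–Hadamard theorem. Parts (b) and (c) come from the theory of complex geodesics in [AP2].

The hypotheses are now known to force rigidity.

- Abate and Patrizio [AP3] obtained classification results for $c\ge0$, using (iii) only for $K=\chi$.
- Rigidity results for Berwald metrics are due to Aikou [Ai], Chen–Yan [CY] and Xia–Zhong [XZ]. Aldea [Al] has a related result for generalized Einstein metrics.
- Li, Li and Qiu [LLQ] proved that a Kähler Finsler metric with $c\ne0$ is Hermitian, again using (iii) only for $K=\chi$.
- Ge and Zhou [GZ] proved that Kähler Finsler metrics are Berwald, and proved a uniformization theorem for Kähler–Berwald manifolds. Together these two theorems remove both (iii) and (iv).

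The shortest proof I know for $c<0$ is that of [LLQ]. It quotes a radial curvature identity of Abate and Patrizio, passes to the strong Kähler condition, and computes in normal coordinates. It then derives transport equations for two matrices: the holomorphic fibre Hessian $A$ of $F^2$, and the antiholomorphic fibre derivative $B$ of the spray. Finally it applies a matrix lemma to the relations $AB=0$ and $B^*B=-cF^2A\bar A$.

### What is new

We deduce Theorem A from the following statement.

**Theorem B.** *Let $F$ have constant holomorphic curvature $2c\in\mathbb R$ and satisfy (iii).*

1. *If $c\neq0$ and $F$ is weakly Kähler, then $F$ is the norm of a Hermitian Kähler metric of constant holomorphic sectional curvature $2c$.*
2. *If $c=0$, $F$ is Kähler and complete, and $M$ is simply connected, then $(M,F)$ is holomorphically isometric to $\mathbb C^n$ with a translation-invariant metric.*

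The main contribution is the proof of part 1, in §§3–4. The symmetry (iii) says that $A$ annihilates certain curvature vectors; this is (11) below. Two derivatives of the curvature equation show that these vectors are essentially the columns of $c\bar A$; this is (13). Hence $cA\bar A=0$. This argument uses no spray, transport equations, normal coordinates, Berwald property or real Finsler geometry.

The two identities have appeared separately: (11) is [AP, Proposition 8.7], and for Kähler metrics (13) is [LLQ, (3.6)]. The new observation is that together they finish the proof. The derivation of (13) is also much shorter and uses no Kähler condition. It rests on Lemma 1, whose proof of a few lines replaces the long computations of [AP, Lemmas 8.1 and 8.2]. All these identities are proved below.

As far as I know, part 1 is also new as a statement, since it assumes only the weak Kähler condition. Part 2 is known, and §5 obtains it from the same computation. We use (iii) for all $K$, as Theorem A allows, so we do not reprove the results of [LLQ] and [GZ] under their weaker symmetry assumptions.

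Apart from basic facts on connections, flows and holomorphic functions, we use one classical theorem about ordinary Kähler metrics, which [LLQ] also uses. On the unit ball $\mathbb B^n$ let
$$\kappa(z,v)^2=\frac{|v|^2}{1-|z|^2}+\frac{|\langle v,z\rangle|^2}{(1-|z|^2)^2}.$$
This is the automorphism-invariant metric of holomorphic sectional curvature $-4$.

**Space form theorem** (Hawley, Igusa; see [KN, Ch. IX, §7]). *A complete simply connected Kähler manifold of constant holomorphic sectional curvature $2c<0$ is holomorphically isometric to $(\mathbb B^n,\sqrt{-2/c}\,\kappa)$.*

## 2. Definitions

Let $\widetilde M$ be $T^{1,0}M$ minus the zero section, with coordinates $(z,v)$. Put $G=F^2$, $\partial_\mu=\partial/\partial z^\mu$ and $\dot\partial_\alpha=\partial/\partial v^\alpha$. Subscripts on $G$ denote derivatives in $v$ and $\bar v$, and repeated indices are summed.

The matrix $(G_{\alpha\bar\beta})$ is positive definite, with inverse $(G^{\bar\beta\alpha})$. The homogeneity $G(z,\lambda v)=|\lambda|^2G(z,v)$ gives Euler's identities
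$$G_\alpha v^\alpha=G,\qquad G_{\alpha\bar\beta}\bar v^\beta=G_\alpha,\qquad G_{\alpha\beta}v^\beta=0,\qquad G_{\alpha\bar\beta\gamma}v^\gamma=0 .$$

**The connection.** The matrix $(G_{\alpha\bar\beta})$ is a Hermitian metric on the pullback of $T^{1,0}M$ to $\widetilde M$. Its Chern connection and curvature are
$$\omega^\alpha_\beta=G^{\bar\tau\alpha}\,\partial G_{\beta\bar\tau},\qquad \Omega^\alpha_\beta=\bar\partial\omega^\alpha_\beta .$$
By Euler's identities,
$$\omega^\alpha_\beta v^\beta=N^\alpha_\mu\,dz^\mu,\qquad\text{where } N^\alpha_\mu=G^{\bar\tau\alpha}\partial_\mu G_{\bar\tau}. \tag{1}$$
The horizontal vectors are those along which the tautological section $v$ is parallel. They are spanned by
$$\delta_\mu=\partial_\mu-N^\alpha_\mu\dot\partial_\alpha .$$
We write $\delta_{\bar\mu}=\overline{\delta_\mu}$ and $\chi=v^\mu\delta_\mu$. Note that $\delta_\mu\bar v^\beta=\delta_{\bar\mu}v^\beta=0$.

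The definition of $N$ says that $\delta_\mu G_{\bar\beta}=0$. Contracting with $\bar v^\beta$ and conjugating, we obtain
$$\delta_\mu G_{\bar\beta}=\delta_{\bar\mu}G_\beta=0,\qquad \delta_\mu G=\delta_{\bar\mu}G=0. \tag{2}$$

**The Kähler conditions.** Put $\Gamma^\alpha_{\beta\mu}=\omega^\alpha_\beta(\delta_\mu)=G^{\bar\tau\alpha}\delta_\mu G_{\beta\bar\tau}$. The metric is *Kähler* if
$$v^\mu(\Gamma^\alpha_{\beta\mu}-\Gamma^\alpha_{\mu\beta})=0. \tag{3}$$
It is *weakly Kähler* if (3) holds after contraction with $G_\alpha$. Since $G_\alpha G^{\bar\tau\alpha}=\bar v^\tau$, this means
$$v^\mu(\delta_\mu G_\beta-\delta_\beta G_\mu)=0. \tag{4}$$

**The curvature.** The tensor $R$ has components
$$R_{\mu\bar\nu\alpha\bar\beta}=R(\delta_\mu,\delta_{\bar\nu},\delta_\alpha,\delta_{\bar\beta})=G_{\sigma\bar\beta}\,\Omega^\sigma_\alpha(\delta_\mu,\delta_{\bar\nu}).$$
As for every Chern connection, $\overline{R_{\mu\bar\nu\alpha\bar\beta}}=R_{\nu\bar\mu\beta\bar\alpha}$. An index $0$ or $\bar0$ denotes contraction with $v$ or $\bar v$. Applying $\bar\partial$ to (1) gives
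$$R_{\mu\bar\nu0\bar\beta}=G_{\alpha\bar\beta}T^\alpha_{\mu\bar\nu},\qquad R_{\mu\bar\nu0\bar0}=G_\alpha T^\alpha_{\mu\bar\nu},\qquad\text{where } T^\alpha_{\mu\bar\nu}=-\delta_{\bar\nu}N^\alpha_\mu. \tag{5}$$
Directly from the definition of $\delta_\mu$, we also have
$$[\delta_{\bar\nu},\delta_\mu]=T^\alpha_{\mu\bar\nu}\dot\partial_\alpha-\overline{T^\alpha_{\nu\bar\mu}}\,\dot\partial_{\bar\alpha}. \tag{6}$$

Constant holomorphic curvature $2c$ means
$$R_{0\bar00\bar0}=cG^2. \tag{7}$$
Hypothesis (iii) and its conjugate read
$$R_{\mu\bar\nu0\bar0}=R_{0\bar\nu\mu\bar0},\qquad R_{\mu\bar\nu0\bar0}=R_{\mu\bar00\bar\nu}. \tag{8}$$

In [AP, Theorem 8.10], hypothesis (iii) is written as $G_\alpha\,\bar\partial\theta^\alpha(H,\chi,\bar K)=0$, where $\theta^\alpha=\omega^\alpha_\beta\wedge dz^\beta$ is the torsion. This is the same condition, because $\bar\partial\theta^\alpha=\Omega^\alpha_\beta\wedge dz^\beta$.

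## 3. Two identities

The first lemma says that $R_{\mu\bar\nu0\bar0}$ may be differentiated once along the fibre as though $R$ did not depend on $v$.

**Lemma 1.** *For every strongly pseudoconvex $F$,*
$$\dot\partial_{\bar\beta}R_{\mu\bar\nu0\bar0}=R_{\mu\bar\nu0\bar\beta},\qquad \dot\partial_\alpha R_{\mu\bar\nu0\bar0}=R_{\mu\bar\nu\alpha\bar0}. \tag{9}$$

*Proof.* By (2) we have $[\delta_\mu,\dot\partial_{\bar\beta}]G=0$, that is,
$$G_\alpha\,\dot\partial_{\bar\beta}N^\alpha_\mu=0. \tag{10}$$
Apply $\delta_{\bar\nu}$, which kills $G_\alpha$, to get $G_\alpha\,\delta_{\bar\nu}\dot\partial_{\bar\beta}N^\alpha_\mu=0$. The commutator $[\delta_{\bar\nu},\dot\partial_{\bar\beta}]$ is a linear combination of the $\dot\partial_{\bar\gamma}$, so (10) allows us to interchange the two derivatives. Thus $G_\alpha\,\dot\partial_{\bar\beta}T^\alpha_{\mu\bar\nu}=0$. By (5) this is the first formula, and the second is its conjugate. ∎

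**Lemma 2.** *If $F$ is weakly Kähler and satisfies (8), then*
$$G_{\beta\alpha}T^\alpha_{0\bar\nu}=0. \tag{11}$$

*Proof.* Apply (6) to $G_\beta$. By (2) and (5),
$$\delta_{\bar\nu}\delta_\mu G_\beta=G_{\beta\alpha}T^\alpha_{\mu\bar\nu}-\overline{R_{\nu\bar\mu0\bar\beta}}=G_{\beta\alpha}T^\alpha_{\mu\bar\nu}-R_{\mu\bar\nu\beta\bar0}.$$
Now apply $\delta_{\bar\nu}$ to (4). Since $v^\mu G_{\mu\alpha}=0$, we obtain
$$0=G_{\beta\alpha}T^\alpha_{0\bar\nu}-R_{0\bar\nu\beta\bar0}+R_{\beta\bar\nu0\bar0}.$$
The last two terms cancel by (8). ∎

## 4. Nonzero curvature: proof of Theorem B(1)

Write (7) as $cG^2=v^\mu\bar v^\sigma R_{\mu\bar\sigma0\bar0}$ and differentiate in $\bar v^\nu$. By (9) and (8),
$$cGG_{\bar\nu}=\tfrac12\,(R_{0\bar\nu0\bar0}+R_{0\bar00\bar\nu})=R_{0\bar\nu0\bar0}. \tag{12}$$
Differentiate again, in $\bar v^\tau$. By (9) and (5),
$$c\,(G_{\bar\tau}G_{\bar\nu}+GG_{\bar\nu\bar\tau})=R_{0\bar\nu0\bar\tau}=G_{\alpha\bar\tau}T^\alpha_{0\bar\nu}.$$
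Raising the index gives
$$T^\alpha_{0\bar\nu}=c\,\bigl(G_{\bar\nu}v^\alpha+G\,G^{\bar\tau\alpha}\,\overline{G_{\nu\tau}}\bigr). \tag{13}$$
Substitute this into (11). Since $G_{\beta\alpha}v^\alpha=0$,
$$cG\;G^{\bar\tau\alpha}\,G_{\beta\alpha}\,\overline{G_{\nu\tau}}=0 .$$
Take $\nu=\beta$. Because $c\ne0$ and $(G^{\bar\tau\alpha})$ is positive definite, we conclude that $G_{\beta\alpha}\equiv0$.

It follows that $\dot\partial_\gamma G_{\alpha\bar\beta}=\dot\partial_{\bar\beta}G_{\alpha\gamma}=0$, and by conjugation $\dot\partial_{\bar\gamma}G_{\alpha\bar\beta}=0$. So $G=h_{\alpha\bar\beta}(z)v^\alpha\bar v^\beta$ for a Hermitian metric $h$.

Equation (4) now reads $(\partial_\mu h_{\beta\bar\tau}-\partial_\beta h_{\mu\bar\tau})v^\mu\bar v^\tau=0$ for all $v$, so $h$ is Kähler. Finally, $R$ is the usual curvature tensor of $h$, and (7) says that its holomorphic sectional curvature is $2c$. ∎

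## 5. Zero curvature: proof of Theorem B(2)

**The tensor $T$ vanishes.** Equation (12) holds for every $c$, and now gives $v^\sigma R_{\sigma\bar\nu0\bar0}=0$. Differentiating in $v^\mu$ and using (9) and (8) gives $2R_{\mu\bar\nu0\bar0}=0$. Differentiating this in $\bar v^\beta$ gives $R_{\mu\bar\nu0\bar\beta}=0$. By (5), $T=0$, that is, $\delta_{\bar\nu}N^\alpha_\mu=0$.

**The connection is linear.** Put $S^\alpha=N^\alpha_\mu v^\mu$ and $B^\alpha_\gamma=\dot\partial_{\bar\gamma}S^\alpha$. As in [LLQ], we show that $B=0$ by proving $B\bar B=0$ and using a symmetry of $B$.

Differentiating $\delta_\mu G_{\bar\tau}=0$ in $v^\beta$ gives $\Gamma^\alpha_{\beta\mu}=\dot\partial_\beta N^\alpha_\mu$, and (1) gives $\Gamma^\alpha_{\beta\mu}v^\beta=N^\alpha_\mu$. So the Kähler condition (3) says that $\dot\partial_\beta S^\alpha=2N^\alpha_\beta$.

Since $T=0$, the field $\bar\chi=\bar v^\nu\partial_{\bar\nu}-\overline{S^\gamma}\,\dot\partial_{\bar\gamma}$ kills both $S^\alpha$ and $\dot\partial_\beta S^\alpha$. Hence
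$$0=[\bar\chi,\dot\partial_\beta]S^\alpha=B^\alpha_\gamma\,\overline{B^\gamma_\beta}.$$
By (10), $G_\alpha B^\alpha_\gamma=0$. Differentiating in $\bar v^\beta$ shows that $G_{\alpha\bar\beta}B^\alpha_\gamma=-G_\alpha\dot\partial_{\bar\beta}\dot\partial_{\bar\gamma}S^\alpha$ is symmetric in $\beta$ and $\gamma$. Therefore, for each fixed $\gamma$,
$$G_{\alpha\bar\beta}B^\alpha_\gamma\,\overline{B^\beta_\gamma}=G_{\alpha\bar\gamma}B^\alpha_\beta\,\overline{B^\beta_\gamma}=0,$$
and so $B=0$.

Thus $\Gamma^\alpha_{\beta\mu}=\frac12\dot\partial_\beta\dot\partial_\mu S^\alpha$ is symmetric in $\beta,\mu$ and holomorphic in $v$. It is also invariant under $v\mapsto\lambda v$, so on each fibre it is a holomorphic function on $\mathbb P^{n-1}$, hence constant. Therefore $N^\alpha_\mu=\Gamma^\alpha_{\beta\mu}(z)v^\beta$. The horizontal distribution is then that of the torsion-free linear connection
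$$DX=(dX^\alpha+\Gamma^\alpha_{\beta\mu}X^\beta dz^\mu)\otimes\partial_\alpha$$
on $T^{1,0}M$.

**The connection is flat.** By (6), $[\delta_{\bar\nu},\delta_\mu]=0$. The bracket $[\delta_\mu,\delta_\nu]$ has the form $w^\alpha\dot\partial_\alpha$ and kills every $G_{\bar\beta}$ by (2), so $w=0$. The horizontal distribution is therefore integrable, which means that $D$ is flat.

**Global coordinates.** Fix $p\in M$. Since $M$ is simply connected, each $\xi\in T^{1,0}_pM$ extends to a parallel field $X_\xi$, depending linearly on $\xi$. These fields span every tangent space. They are holomorphic by the form of $D$, and they commute because $D$ is torsion-free. By (2), $F(X_\xi)\equiv F(p,\xi)$, so completeness of $F$ makes their flows complete.

The time-one flows define a holomorphic action of the additive group $T^{1,0}_pM$ on $M$, with open orbits and discrete stabilizers. As $M$ is connected, the action is transitive. The orbit map $T^{1,0}_pM\to M$ of $p$ is thus a holomorphic covering, and hence a biholomorphism. It carries the constant field $\xi$ to $X_\xi$, so it pulls $F$ back to the translation-invariant metric $F(p,\cdot)$. ∎

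## 6. Proof of Theorem A

**The case $c<0$.** By Theorem B(1) and the space form theorem, we may take $(M,F)=(\mathbb B^n,\sqrt{-2/c}\,\kappa)$. The ball is homogeneous, so we may take $p=0$. Then
$$\exp_0(v)=\frac{\tanh|v|}{|v|}\,v,$$
which is a smooth diffeomorphism $\mathbb C^n\to\mathbb B^n$. This proves (a).

For $|u|=1$, the holomorphic embedding $\varphi_u(\zeta)=\zeta u$ of the unit disc satisfies
$$\varphi_u^*\kappa=\frac{|d\zeta|}{1-|\zeta|^2},\qquad \varphi_u(e^{is}\tanh t)=\exp_0(te^{is}u).$$
Its image is totally geodesic, being the fixed set of a unitary map. These discs cover $\mathbb B^n$ and foliate it away from their common centre. This proves (b). A foliation without a centre is given by the slices of $\mathbb B^n$ by parallel complex lines, each of which is the image of one of these discs under an automorphism.

By the Schwarz lemma, the Kobayashi metric of $\mathbb B^n$ at $0$ is $|v|=\kappa(0,v)$. Since $p$ was arbitrary, $F$ is the Kobayashi metric when $2c=-4$.

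**The case $c=0$.** By Theorem B(2), we may take $M=\mathbb C^n$, $p=0$ and $G=G(v)$. The Euler–Lagrange equation for a constant-speed geodesic $\sigma$ says that $dG_{\dot\sigma(t)}$ is constant in $t$. By (iv) the real Hessian of $G$ is positive definite, so this is equivalent to $\ddot\sigma=0$. Hence $\exp_0$ is the identity, which proves (a).

The complex lines $\zeta\mapsto q+\zeta u$ with $F(u)=1$ are isometric totally geodesic holomorphic embeddings of Euclidean $\mathbb C$. Those through $0$ give (b), and those with a fixed direction give a foliation without a centre. Every tangent vector is tangent to such a line, so the Kobayashi metric vanishes. ∎
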